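# The strongly robust complex of a monomial curve, by comparing two least common multiples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosta, Thoma and Vladoiu proved that the strongly robust complex of a monomial curve has at most one vertex. They also proved that in $\mathbb A^3$ it has a vertex exactly when the curve is a complete intersection with two Betti degrees. We prove the first theorem by subtracting one circuit from another. We prove the second by asking whether one least common multiple has a factorization involving the third generator. Both proofs start from the definition and use no structure theory of toric ideals.

## 1. Introduction

Let $T=(n_1,\dots,n_s)$ be a row of positive integers, with $s\ge3$. The $n_l$ need not be distinct, coprime, or minimal generators of their semigroup. The toric ideal $I_T$ is the kernel of $K[x_1,\dots,x_s]\to K[t]$, $x_l\mapsto t^{n_l}$, graded by $\deg x_l=n_l$. Its *Betti degrees* are the degrees of its minimal homogeneous generators.

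The *strongly robust complex* $\Delta_T$ was introduced in [KTV1], and we recall its definition in Section 2. It determines which toric ideals with bouquet ideal $I_T$ are minimally generated by their Graver basis. We call $i$ a *vertex* if $\{i\}\in\Delta_T$.

Given distinct indices $i,j,k$, let $d_i$ be the least positive multiple of $n_i$ in $\mathbb Nn_j+\mathbb Nn_k$, and define $d_j,d_k$ symmetrically. Following [KTV2], we call $I_{(n_i,n_j,n_k)}$ a *complete intersection on $n_i$* if $d_j=d_k\ne d_i$.

The following theorems are due to Kosta, Thoma and Vladoiu [KTV2, Theorems 3.4, 4.4, 4.5, 4.7].

**Theorem 1.** *Either $\Delta_T=\{\emptyset\}$, or $\Delta_T=\{\emptyset,\{i\}\}$ for exactly one $i$.*

**Theorem 2.**

1. *If $i$ is a vertex, then $I_{(n_i,n_j,n_k)}$ is a complete intersection on $n_i$ for all distinct $j,k\neq i$.*
2. *For $s=3$, the converse holds.*
3. *For $s=3$, the complex $\Delta_T$ has a vertex if and only if $I_T$ is a complete intersection with exactly two Betti degrees.*

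### Previous proofs

In [KTV2], Theorem 1 is proved in two stages.

- Edges are excluded using Herzog's classification of monomial space curves [H], the indispensability of the generators of generic lattice ideals [PS], and results on indispensable binomials [CKT].
- A second vertex is excluded using Theorem 2(1), whose proof returns to the classification.

Theorem 2(2) is then proved by treating separately the circuits through $i$, the circuit avoiding $i$, and three sign patterns of full support. The authors note that the last part can be replaced by the codimension two theory of [KTV1].

The later paper [KTV3] bounds $\dim\Delta_T$ for all configurations in general position, by reduction to Sullivant's theorem on codimension two toric ideals [S]. For curves, this bound excludes edges but not a second vertex. I know of no other proofs.

### What is new

We prove Theorem 1 by a single identity, which excludes edges and second vertices at once. The proof does not use Theorem 2, generators of $I_T$, or any of the results just listed. It also identifies the only possible vertex:

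$$
i\text{ is a vertex}\quad\Longrightarrow\quad \operatorname{lcm}(n_k,n_i)>\operatorname{lcm}(n_k,n_j)\ \text{ for all distinct } j,k\ne i. \tag{1}
$$

Our proof of Theorem 2 treats all Graver elements in one argument and does not use the classification either. Section 5 recovers the remaining theorems of [KTV2].

Some ingredients have precedents. The unwinding of the definition in Section 2 is essentially [KTV2, Proposition 4.1]. Two circuits are compared in one subcase of [KTV2, Proposition 3.3], where they are assumed to generate the ideal. The subtraction that ends Step 2 below occurs in one case of [KTV2, Theorem 4.7]. The condition $m\notin J$ of Section 4 is the criterion of Katsabekis and Ojeda [KO, Section 2] for a circuit of $I_{(n_i,n_j,n_k)}$ to be indispensable. None of these results is assumed here.

## 2. The definition

A *splitting* of a vector $u$ in an integer lattice is an expression $u=v+w$ with $v,w$ nonzero vectors of that lattice. It *cancels at $l$* if $v_lw_l<0$. It is *conformal* if it cancels nowhere, and *semiconformal* if $v_l<0<w_l$ wherever it cancels. A nonzero lattice vector is a *Graver element* if it has no conformal splitting. It is *indispensable* if it has no semiconformal splitting.

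Let $L=\ker_{\mathbb Z}T$, and let $\operatorname{Gr}(T)$ be its set of Graver elements. Given $\omega\subseteq\{1,\dots,s\}$, put

$$D(u)=(u_1\mathbf c_1,\dots,u_s\mathbf c_s).$$

Here each $\mathbf c_l$ is a primitive integer vector with no zero entry and with positive first entry. Its entries are all positive if $l\in\omega$, and have both signs if $l\notin\omega$. The choices $(1)$ and $(1,-1)$ give the partial Lawrence lifting $\Lambda(T)_\omega$. By definition [KTV2, Definitions 2.1 and 2.2],

$$\omega\in\Delta_T\iff D(u)\text{ is indispensable in }D(L)\text{ for every }u\in\operatorname{Gr}(T).$$

The splittings of $D(u)$ are the images of the splittings $u=v+w$ in $L$. A positive entry of $\mathbf c_l$ preserves the signs of $v_l$ and $w_l$, and a negative entry reverses them. So $D(v)+D(w)$ is semiconformal exactly when every index $l$ at which $v+w$ cancels lies in $\omega$ and satisfies $v_l<0<w_l$.

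It follows that the choice of the $\mathbf c_l$ is irrelevant, that $\emptyset\in\Delta_T$, and that $\Delta_T$ is closed under taking subsets. Since $v$ and $w$ may be interchanged, the definition for $\omega=\{i\}$ reads as follows.

> **(V)** The index $i$ is not a vertex if and only if some $u\in\operatorname{Gr}(T)$ has a splitting that cancels at no index other than $i$.

For $j\ne k$, write

$$m_{jk}=\operatorname{lcm}(n_j,n_k),\qquad u^{jk}=\frac{m_{jk}}{n_j}e_j-\frac{m_{jk}}{n_k}e_k .$$

Every vector of $L$ supported in $\{j,k\}$ is an integer multiple of the *circuit* $u^{jk}$. Hence $u^{jk}\in\operatorname{Gr}(T)$.

## 3. Proof of Theorem 1

Take any two distinct indices $i,j$ and any third index $k$. Name the first two so that $m_{ki}\le m_{kj}$. In the coordinates $(i,j,k)$, all others being zero, the splitting $u^{kj}=u^{ki}+(u^{kj}-u^{ki})$ reads

$$
u^{kj}=\Big(-\frac{m_{ki}}{n_i},\ 0,\ \frac{m_{ki}}{n_k}\Big)+\Big(\frac{m_{ki}}{n_i},\ -\frac{m_{kj}}{n_j},\ \frac{m_{kj}-m_{ki}}{n_k}\Big).
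$$

It cancels only at $i$, so $i$ is not a vertex by (V). Thus no two distinct indices are both vertices. Since $\Delta_T$ contains $\emptyset$ and is closed under subsets, Theorem 1 follows. The same identity proves (1). ∎

## 4. Proof of Theorem 2

Fix distinct indices $i,j,k$, and put

$$m=m_{jk},\qquad J=\{an_i+bn_j+cn_k:\ a,b,c\in\mathbb N,\ a\ge1\}.$$

The set $J$ is closed under adding $n_j$ or $n_k$, and both of these divide $m$. Therefore:

$$
\text{if } m\notin J,\text{ then every multiple of }n_j\text{ or of }n_k\text{ in }J\text{ exceeds }m. \tag{2}
$$

**Step 1. If $i$ is a vertex, then $m\notin J$.**

Suppose $m=an_i+bn_j+cn_k$ with $a\ge1$ and $b,c\ge0$. In the coordinates $(i,j,k)$,

$$u^{jk}=\Big(-a,\ \frac m{n_j}-b,\ -c\Big)+\Big(a,\ b,\ c-\frac m{n_k}\Big)$$

is a splitting in $L$. Since $bn_j<m$ and $cn_k<m$, it cancels only at $i$. By (V), $i$ is not a vertex.

**Step 2. If $s=3$ and $m\notin J$, then $i$ is a vertex.**

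Suppose a Graver element has a splitting $u=v+w$ that cancels at no index other than $i$. It is not conformal, so we may assume $v_i<0<w_i$.

As $v,w\in L$, the vector $v$ has a positive entry and $w$ has a negative entry. These lie outside position $i$, and hence in different positions. After interchanging $j$ and $k$ if necessary, we have $v_j>0>w_k$, and therefore $w_j\ge0\ge v_k$. So both

$$v_jn_j=|v_i|n_i+|v_k|n_k\qquad\text{and}\qquad |w_k|n_k=w_in_i+w_jn_j$$

lie in $J$. By (2),

$$u_j\ge v_j>m/n_j,\qquad u_k\le w_k<-m/n_k.$$

Thus $u=u^{jk}+(u-u^{jk})$ is a conformal splitting, a contradiction.

**Step 3. We have $m\notin J$ if and only if $d_j=d_k\ne d_i$.**

Note that $d_j,d_k\le m$ always holds.

Suppose $m\notin J$. Then $d_j\notin J$ by (2), so an expression of $d_j$ in terms of $n_i,n_k$ uses only $n_k$. Hence $d_j$ is a common multiple of $n_j$ and $n_k$, and $d_j=m$. Likewise $d_k=m$. Finally $d_i\in J$, so $d_i\ne m$.

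Conversely, suppose $d_j=d_k\ne d_i$. The number $d_j=d_k$ is a common multiple of $n_j$ and $n_k$, so it equals $m$. Consider any expression

$$m=an_i+bn_j+cn_k,\qquad a\ge1,\quad b,c\ge0.$$

Then $m-bn_j$ is a positive multiple of $n_j$ in $\mathbb Nn_i+\mathbb Nn_k$, so $b=0$ by the minimality of $d_j$. Likewise $c=0$.

Hence, if $m\in J$, then $m$ is a multiple of $n_i$. This gives $m\ge d_i$, and so $m>d_i$. Now write $d_i$ in terms of $n_j,n_k$ in the last summand of $m=(m-d_i)+d_i$. The result is an expression with $a\ge1$ and $(b,c)\ne(0,0)$, which we have just excluded. So $m\notin J$.

Steps 1–3 prove parts (1) and (2). They also prove part (3), once the condition $d_j=d_k\neq d_i$ is translated into the language of generators. That translation is classical [H]. We include a direct proof, so that nothing depends on the classification.

**Step 4. For $s=3$, the ideal $I_T$ is a complete intersection with exactly two Betti degrees if and only if $d_j=d_k\ne d_i$ for some ordering $i,j,k$ of the indices.**

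Since $I_T$ is a graded binomial ideal of height two, the first condition says that it is generated by two binomials of different degrees.

Suppose $f,h$ are such generators. They are minimal generators of a prime ideal containing no monomial, so the two terms of each are coprime. For each $l$, the monomial $x_l^{d_l/n_l}$ is a term of a binomial in $I_T$, so some term of $f$ or $h$ divides it. That term is a power of $x_l$ whose partner does not involve $x_l$. By the minimality of $d_l$, it equals $x_l^{d_l/n_l}$. So these three monomials are among the four terms of $f$ and $h$. Two belong to one generator and the third to the other, which gives $d_j=d_k\ne d_i$.

Conversely, suppose $d_j=d_k\ne d_i$, so that $m\notin J$. Let $g$ be the least positive $i$-th coordinate of a vector in $L$. Adjusting that vector by a multiple of $u^{jk}$, write $gn_i=pn_j+qn_k$ with $0\le pn_j<m$. If $q<0$, then $pn_j\in J$, contrary to (2). So $q\ge0$, and $I_T$ contains

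$$f=x_j^{m/n_j}-x_k^{m/n_k},\qquad h=x_i^g-x_j^px_k^q .$$

Reducing by $h$ and then by $f$ turns any monomial into some $x_i^ax_j^bx_k^c$ with $a<g$ and $b<m/n_j$.

Two such monomials of the same degree are equal. Indeed, the difference of their exponent vectors lies in $L$, and its $i$-th coordinate vanishes by the choice of $g$. It is therefore a multiple of $u^{jk}$, and the bound on $b$ makes it zero. So no nonzero linear combination of these monomials lies in $I_T$, and $I_T=(f,h)$. The two degrees differ, because $m\notin J$ and $gn_i\in J$. ∎

**Examples.** By Steps 1 and 2, for $s=3$ the index $i$ is a vertex exactly when

$$\operatorname{lcm}(n_j,n_k)-n_i\notin\mathbb Nn_1+\mathbb Nn_2+\mathbb Nn_3 .$$

For $T=(4,5,6)$, the number $12-5=7$ is not in the semigroup, so $\Delta_T=\{\emptyset,\{2\}\}$. For $T=(3,5,7)$, condition (1) leaves only $i=3$. Since $15-7=3+5$, we get $\Delta_T=\{\emptyset\}$. In particular, the converse of (1) fails.

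## 5. The remaining theorems of [KTV2]

This section is not needed for Theorems 1 and 2.

Write $v\sqsubseteq u$ if $v^+\le u^+$ and $v^-\le u^-$. Equivalently, the sum $v+(u-v)$ cancels nowhere. Let $\pi$ delete the $i$-th coordinate. It is injective on $L$.

**Proposition 3** ([KTV2, Theorem 5.4]). *The index $i$ is a vertex if and only if there are no distinct $u,u'\in\operatorname{Gr}(T)$ with $\pi u'\sqsubseteq\pi u$.*

*Proof.* Given such a pair, apply (V) to $u=u'+(u-u')$. Conversely, let $u=v+w$ be a splitting as in (V). Take a $\sqsubseteq$-minimal nonzero $u'\in L$ with $u'\sqsubseteq v$. Then $u'\in\operatorname{Gr}(T)$ and $\pi u'\sqsubseteq\pi v\sqsubseteq\pi u$. Since $\pi w\ne0$, we have $\pi v\neq\pi u$, and hence $u'\ne u$. ∎

The construction in [KTV2, Theorems 6.1 and 6.3] follows from Theorem 1 just as it does there. By [PTV, Theorems 1.9 and 2.1, Corollary 2.3], the kernels of matrices with bouquet ideal $I_T$ are, up to a permutation of coordinates, exactly the lattices $D(L)$ of Section 2. Each is the kernel of the generalized Lawrence matrix built from $T$ and $\mathbf c_1,\dots,\mathbf c_s$.

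A splitting is conformal if and only if its image under $D$ is, so $D(\operatorname{Gr}(T))$ is the Graver basis of $D(L)$. The toric ideal of $D(L)$ is therefore strongly robust exactly when $\omega\in\Delta_T$. By Theorem 1, this means that every $\mathbf c_l$ has a negative entry, except possibly when $l$ is the unique vertex.
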